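\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Le}{\mathcal{L}}

\begin{document}

\title{Lorentz meets Lipschitz, with a penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lange, Lytchak and S\"amann that every maximal causal curve of a Lipschitz continuous Lorentzian metric is, up to parametrization, a Filippov geodesic of class $\mathcal C^{1,1}$. We subtract from the metric a penalty that is quadratic in the distance to the curve, and then mollify. The maximal geodesics of the resulting smooth metrics are forced to converge to the given curve. The argument makes no distinction between timelike and lightlike curves.
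\end{abstract}

\maketitle

\section{Introduction}

In a smooth spacetime a longest causal curve between two points is a geodesic. If the metric is only Lipschitz continuous, then the Christoffel symbols are defined only almost everywhere, and a curve may run entirely inside the exceptional set. The geodesic equation can still be read as a differential inclusion in the sense of Filippov \cite{Fil88, Ste14}. S\"amann and Steinbauer \cite{SS18} raised the question of the regularity of maximal curves in this setting, and Graf and Ling \cite{GL18} proved that such curves have a causal character.

The question was settled by Lange, Lytchak and S\"amann \cite{LLS21}. Their theorem has become part of the foundations of Lorentzian geometry in low regularity, see for instance \cite{BGMOS25, CGHKS25, BS26}. For $\mathcal C^1$-metrics it was found independently by Schinnerl and Steinbauer \cite{SS21}, building on work of Graf \cite{Gra20}. For Lipschitz metrics we know of no proof other than the original one. In this note we deduce the theorem directly from the existence of longest geodesics in \emph{smooth} globally hyperbolic spacetimes.

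\subsection{Statement of results}
Let $M$ be a smooth manifold with a time-oriented, locally Lipschitz continuous Lorentzian metric $g$. No causality condition is imposed. A causal curve is \emph{maximal} if no causal curve with the same endpoints has larger Lorentzian length. The following is \cite[Thm.~1.1]{LLS21}.

\begin{thm}\label{thm:main}
Every maximal curve $\gamma:[a,b]\to M$ has a parametrization $\sigma$ of class $\mathcal C^{1,1}$, with nowhere vanishing derivative, which solves the geodesic equation in the sense of Filippov.
\end{thm}

The proof also yields the statement about the causal character, \cite[Prop.~1.2]{LLS21}, at no extra cost.

\begin{prop}\label{prop:char}
In Theorem \ref{thm:main} one can choose $\sigma$ such that $g(\sigma',\sigma')$ is constant. In particular, $\sigma'$ is timelike at all times or lightlike at all times.
\end{prop}

The idea is as follows. In a chart, let $e$ be the Euclidean metric and let $f$ be the distance to $\gamma$. We approximate
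\[
\tilde g=g-f^2\cdot e
\]
from above by smooth metrics with uniformly bounded Christoffel symbols. Their maximal geodesics between the endpoints of $\gamma$ subconverge to a $\mathcal C^{1,1}$-curve $\sigma$, whose $\tilde g$-length is at least the $g$-length of $\gamma$. If $\sigma$ ever left $\gamma$, it would be strictly longer than $\gamma$ with respect to $g$. Hence $\sigma$ parametrizes $\gamma$. Since $f^2$ vanishes to second order on $\gamma$, the penalty leaves no trace in the limit of the geodesic equations.

\subsection{Additional comments}
The proof in \cite{LLS21} extends the Riemannian method of \cite{CH70, LY06} and has several stages. A quantitative reverse triangle inequality and a characterization of $\mathcal C^{1,\alpha}$-curves by their chords give $\mathcal C^{1,\frac14}$-regularity. A second comparison with chords improves this to $\mathcal C^{1,1}$ on timelike pieces. A first variation along a full-dimensional family of curves gives the equation on these pieces, and a velocity estimate excludes a change of causal character. Finally, lightlike curves are reached by two further limiting arguments, which use the existence of maximal curves for non-smooth metrics.

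Here the triangle inequality and the chord criterion just mentioned, both regularity estimates, the first variation and the separate treatment of lightlike curves are all dispensed with. Maximality enters through the single inequality \eqref{eq:key}. Apart from standard real analysis we quote only Theorem \ref{thm:AS}, a textbook result on smooth metrics. No statement from \cite{LLS21} or from non-smooth causality theory is used. On the other hand, our method needs bounded Christoffel symbols, so it does not recover the additional result \cite[Prop.~1.3]{LLS21} on H\"older continuous metrics.

The individual ingredients are known. Smoothing a metric while controlling its cones goes back to Chru\'sciel and Grant \cite{CG12}. The closest earlier argument is that of Graf \cite[Prop.~2.13]{Gra20}, who takes limits of maximal geodesics of such approximations to find \emph{some} maximal geodesic between two points of a globally hyperbolic $\mathcal C^1$-spacetime; see \cite{EMOO26} for a Finsler version. Since maximal curves need not be unique, even locally, this does not by itself reach a \emph{prescribed} curve. In \cite[Sec.~3]{SS21} and \cite[Sec.~10]{LLS21} one gets from some maximal curve to a prescribed one by subdividing, which requires a separate proof that maximal curves have no corners. We use the penalty instead. Penalizing the distance to a chosen optimizer, so that the solutions of regularized problems converge to it, is a familiar device in optimal control, known as adapted penalization, cf.\ \cite{Bar84}. What appears to be new is its use in the present problem. It is important that the penalty is put into the metric itself, so that the regularized problems are again ordinary geodesic problems.

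Finally, the bound \eqref{eq:speed} is a two-sided variant of \cite[Lem.~3.1]{LLS21}, the end of Section \ref{sec:eq} is the usual closure argument for differential inclusions \cite[\S 7]{Fil88}, and velocities are matched in Section \ref{sec:fin} as in \cite[Sec.~10]{LLS21}. All three are proved below.

\subsection{Structure of the text}
Sections \ref{sec:not} and \ref{sec:fil} contain the definitions, and Section \ref{sec:smooth} contains what we need about smooth metrics. The core of the proof is in Sections \ref{sec:reg} and \ref{sec:eq}, where we treat metrics on $\R^n$ close to the Minkowski metric. In Section \ref{sec:fin} we pass to manifolds.

\section{Notation and conventions}\label{sec:not}
Lorentzian metrics have signature $(+,-,\dots,-)$. By a \emph{causal curve} we mean a Lipschitz curve $\gamma:[a,b]\to M$, $a<b$, such that almost everywhere $\gamma'$ is non-zero, satisfies $g(\gamma',\gamma')\geq 0$ and is future directed. Past directed curves are covered by reversing the time orientation. The length of $\gamma$ is
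\[
\Le_g(\gamma)=\int_a^b\sqrt{g(\gamma',\gamma')}\,ds .
\]
Since length is additive, subarcs of maximal curves are maximal. A curve $\sigma$ is a \emph{parametrization} of $\gamma$ if $\gamma=\sigma\circ\tau$ for an increasing homeomorphism $\tau$ between the parameter intervals. A $\mathcal C^1$-curve is \emph{regular} if its derivative vanishes nowhere.

On $\R^n$ we write $t$ for the first coordinate function, $e$ and $\|\cdot\|$ for the Euclidean product and norm, and $\eta$ for the Minkowski product, so that $\eta(v,v)=2\,t(v)^2-\|v\|^2$. Symmetric bilinear forms carry the norm $\|h\|=\max_{\|v\|=1}|h(v,v)|$. We write $h_1\leq h_2$ or $h_1<h_2$ if $h_2-h_1$ is positive semidefinite or positive definite, respectively.

We call a form $h$ \emph{admissible} if $\|h-\eta\|\leq\frac12$. Such a form is positive on the first coordinate axis and negative definite on $\{t=0\}$, hence Lorentzian. We declare the first coordinate vector to be future directed. If $h(v,v)\geq0$ then $\eta(v,v)\geq-\frac12\|v\|^2$, that is, $\|v\|\leq 2|t(v)|$. Thus a causal vector $v$ is future directed exactly if $t(v)>0$, and then
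\begin{equation}\label{eq:cone}
\|v\|\leq 2\,t(v).
\end{equation}
A continuous metric on $\R^n$ is admissible if it is admissible at every point. By \eqref{eq:cone}, the function $t$ increases strictly along each causal curve of such a metric, and
\begin{equation}\label{eq:length}
0<\|q-p\|\leq\int_a^b\|\gamma'\|\,ds\leq 2\|q-p\|
\end{equation}
for each causal curve $\gamma$ from $p$ to $q$.

\section{Filippov geodesics}\label{sec:fil}
Let $h$ be a non-degenerate symmetric form on $\R^n$, let $P$ be a linear map from $\R^n$ to the symmetric forms, and let $v\in\R^n$. Define $\Phi(h,P,v)\in\R^n$ by
\[
h\big(\Phi(h,P,v),w\big)=P(v)(v,w)-\tfrac12P(w)(v,v)\quad\text{for all }w\in\R^n .
\]
The map $\Phi$ is smooth, linear in $P$ and quadratic in $v$. In a chart, the Christoffel symbol of a Lipschitz metric $g$ is given by
\[
\Gamma_x(v,v)=\Phi(g_x,Dg_x,v)
\]
at all points $x$ where $g$ is differentiable, hence almost everywhere.

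For $\delta>0$ and a Lebesgue null set $N\subset\R^n\times\R^n$, let $K_{\delta,N}(x,v)$ be the closed convex hull of the vectors $\Gamma_y(w,w)$, where $\Gamma_y$ is defined, $(y,w)\notin N$ and $\|(y,w)-(x,v)\|<\delta$. A curve $\sigma$ with absolutely continuous derivative \emph{solves the geodesic equation in the sense of Filippov}, or is a \emph{Filippov geodesic}, if for almost all $s$
\begin{equation}\label{eq:fil}
-\sigma''(s)\in\bigcap_{\delta,N}K_{\delta,N}\big(\sigma(s),\sigma'(s)\big).
\end{equation}

This condition is invariant under affine changes of the parameter, because $\Gamma_x(v,v)$ is quadratic in $v$. It is also independent of the chart. Indeed, a smooth change of coordinates $\psi$ preserves null sets, and it transforms both $-\sigma''$ and the locally bounded function $\Gamma_x(v,v)$ by the affine maps $z\mapsto D\psi_x(z)-D^2\psi_x(v,v)$, which depend continuously on the position $x$ and the velocity $v$.

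Fix $x,v,\delta$ and $N$. By Fubini's theorem, for almost every $y$ the vectors $w$ with $(y,w)\notin N$ are dense. As $\Gamma_y(w,w)$ is continuous in $w$, for almost every $y$ we get
\begin{equation}\label{eq:fubini}
\Gamma_y(w,w)\in K_{\delta,N}(x,v)\quad\text{for all $w$ with }\|(y,w)-(x,v)\|<\delta .
\end{equation}

\section{Smooth metrics}\label{sec:smooth}
We use the classical theorem of Avez and Seifert \cite{Ave63, Sei67} in the following form, see \cite[Prop.~14.19 and Cor.~14.39]{ONe83}.

\begin{thm}\label{thm:AS}
Suppose that a smooth spacetime has a Cauchy hypersurface, that is, a subset met exactly once by every inextendible timelike curve. If there is a piecewise smooth causal curve from $p$ to $q$, then there is a causal geodesic from $p$ to $q$ which is at least as long as every such curve.
\end{thm}

The theorem applies to every smooth admissible metric on $\R^n$. Indeed, $t$ is strictly monotone along an inextendible timelike curve. It is also unbounded at both ends, since otherwise one end would have finite Euclidean length by \eqref{eq:cone}, and hence an endpoint. So $\{t=0\}$ is a Cauchy hypersurface.

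Our curves are only Lipschitz continuous, so we replace them by inscribed polygons before applying the theorem.

\begin{lem}\label{lem:smooth}
Let $g$ and $h$ be admissible metrics on $\R^n$, with $h$ smooth. Let $\gamma$ be a $g$-causal curve such that $g<h$ at all of its points. Then the endpoints of $\gamma$ are joined by an $h$-causal geodesic $\sigma:[0,1]\to\R^n$ of $h$ with $\Le_h(\sigma)\geq\Le_g(\gamma)$.
\end{lem}

\begin{proof}
For $x$ on $\gamma$, the constant admissible form $\lambda=\frac12(g_x+h_x)$ satisfies $g\leq\lambda\leq h$ on a ball around $x$. Cut $\gamma$ into finitely many arcs, each contained in such a ball. Let $c$ be one of the arcs and let $\bar c$ be its chord. The future cone of $\lambda$ is convex, and $v\mapsto\sqrt{\lambda(v,v)}$ is concave on it. By Jensen's inequality, $\bar c$ is $\lambda$-causal, hence $h$-causal, and
\[
\Le_g(c)\leq\Le_\lambda(c)\leq\Le_\lambda(\bar c)\leq\Le_h(\bar c).
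\]
Now apply Theorem \ref{thm:AS} to the polygon formed by the chords.
\end{proof}

\section{Regularity by penalization}\label{sec:reg}
In this section and the next, $g$ is an $L$-Lipschitz metric on $\R^n$ with $\|g_x-\eta\|\leq\frac14$ for all $x$, and $\gamma$ is a maximal curve from $p$ to $q$ with image $X$. We put
\[
f(x)=\min\{\operatorname{dist}(x,X),\tfrac14\},\qquad \tilde g=g-f^2\cdot e ,
\]
where the distance is Euclidean. The metric $\tilde g$ is $(L+\frac12)$-Lipschitz, agrees with $g$ on $X$, and satisfies $\|\tilde g_x-\eta\|\leq\frac5{16}$. Let $\rho_k\geq0$ be a smooth function with integral $1$, supported in the ball of radius $\frac1k$ around $0$. Consider the smooth metrics
\[
g^k=\rho_k*\tilde g+\frac{L+1}{k}\cdot e .
\]
They are $(L+\frac12)$-Lipschitz. Since $\|\rho_k*\tilde g-\tilde g\|\leq(L+\frac12)/k$, we have
\begin{equation}\label{eq:approx}
\tilde g<g^k\leq\tilde g+\frac{2L+2}{k}\cdot e .
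\end{equation}
We only consider $k$ so large that $g^k$ is admissible. Then all pairs $(g^k_x,Dg^k_x)$ lie in the compact set
\[
Q=\{(h,P):\ \|h-\eta\|\leq\tfrac12,\ \|P\|\leq L+1\}.
\]
Fix $C$ such that $\|\Phi(h,P,v)\|\leq C\|v\|^2$ for all $(h,P)\in Q$ and all $v$.

On $X$ we have $g=\tilde g<g^k$. Hence Lemma \ref{lem:smooth} provides causal geodesics $\sigma_k:[0,1]\to\R^n$ of $g^k$ from $p$ to $q$ with
\[
\ell_k:=\Le_{g^k}(\sigma_k)\geq\Le_g(\gamma).
\]

\begin{prop}\label{prop:reg}
A subsequence of $(\sigma_k)$ converges in $\mathcal C^1$ to a regular $\mathcal C^{1,1}$-curve $\sigma$. This curve is a parametrization of $\gamma$, and $g(\sigma',\sigma')$ is constant.
\end{prop}

\begin{proof}
The derivative of the non-constant geodesic $\sigma_k$ vanishes nowhere. The geodesic equation gives $\|\sigma_k''\|\leq C\|\sigma_k'\|^2$, and therefore
\[
\big|(\log\|\sigma_k'\|)'\big|\leq C\|\sigma_k'\| .
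\]
Put $r=\|q-p\|>0$. By \eqref{eq:length}, the integral of $\|\sigma_k'\|$ over $[0,1]$ lies in $[r,2r]$. So $\|\sigma_k'\|$ takes a value in $[r,2r]$, and its logarithm varies by at most $2Cr$. Thus
\begin{equation}\label{eq:speed}
r\exp(-2Cr)\leq\|\sigma_k'\|\leq 2r\exp(2Cr).
\end{equation}
In particular, the $\sigma_k''$ are uniformly bounded. By the theorem of Arzel\`a--Ascoli, a subsequence converges in $\mathcal C^1$ to a $\mathcal C^{1,1}$-curve $\sigma$ from $p$ to $q$. By \eqref{eq:cone} and \eqref{eq:speed}, it satisfies $2\,t(\sigma')\geq\|\sigma'\|>0$ everywhere.

Since $\sigma_k$ is a geodesic defined on $[0,1]$, the function $g^k(\sigma_k',\sigma_k')$ is constant and equal to $\ell_k^2$. By \eqref{eq:approx}, it converges along the subsequence to $\tilde g(\sigma',\sigma')$. Hence $\ell_k$ converges to some $\ell\geq\Le_g(\gamma)$, and
\begin{equation}\label{eq:norm}
g(\sigma',\sigma')=\ell^2+f(\sigma)^2\,\|\sigma'\|^2\quad\text{on }[0,1].
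\end{equation}
Thus $\sigma$ is a $g$-causal curve from $p$ to $q$, and the maximality of $\gamma$ yields
\begin{equation}\label{eq:key}
\int_0^1\sqrt{\ell^2+f(\sigma)^2\,\|\sigma'\|^2}\;ds=\Le_g(\sigma)\leq\Le_g(\gamma)\leq\ell .
\end{equation}
The integrand is continuous and at least $\ell$, so it equals $\ell$ everywhere. As $\sigma$ is regular, $f(\sigma)$ vanishes identically, whether $\ell$ is positive or zero.

Hence $\sigma$ runs in $X$, and $g(\sigma',\sigma')=\ell^2$ by \eqref{eq:norm}. Both $t\circ\gamma$ and $t\circ\sigma$ are increasing homeomorphisms onto $[t(p),t(q)]$. In particular, $t$ is injective on $X$. Therefore $\gamma=\sigma\circ\tau$ with $\tau=(t\circ\sigma)^{-1}\circ(t\circ\gamma)$.
\end{proof}

\section{The geodesic equation}\label{sec:eq}
We keep the notation of Section \ref{sec:reg} and pass to the subsequence found there.

\begin{prop}\label{prop:eq}
The curve $\sigma$ is a Filippov geodesic of $g$.
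\end{prop}

\begin{proof}
We have $Dg^k=\rho_k*D\tilde g$, and $\Phi$ is linear in its second argument. So, with $x=\sigma_k(s)$, the geodesic equation of $g^k$ reads
\[
-\sigma_k''(s)=\int\rho_k(x-y)\,\Phi\big(g^k_x,D\tilde g_y,\sigma_k'(s)\big)\,dy .
\]
Only points $y$ with $\|y-x\|\leq\frac1k$ contribute. Since $\sigma(s)\in X$, they satisfy
\begin{equation}\label{eq:near}
f(y)\leq\|y-\sigma(s)\|\leq\varepsilon_k:=\tfrac1k+\max_{[0,1]}\|\sigma_k-\sigma\| ,
\end{equation}
and $\varepsilon_k\to0$. As $f$ is $1$-Lipschitz, for almost all such $y$ we obtain
\begin{align*}
\|D\tilde g_y-Dg_y\|&\leq 2f(y)\leq2\varepsilon_k ,\\
\|g^k_x-g_y\|&\leq\|g^k_x-\tilde g_x\|+\|\tilde g_x-\tilde g_y\|+f(y)^2\leq\frac{3L+3}{k}+\varepsilon_k^2 .
\end{align*}
Moreover, $\sigma_k'\to\sigma'$ uniformly, and $\Phi$ is uniformly continuous on the product of $Q$ with any closed ball. Hence, up to an error which tends to $0$ uniformly in $s$, we may replace the three arguments of $\Phi$ by $g_y$, $Dg_y$ and $\sigma'(s)$. In other words, $\sigma_k''+A_k\to0$ uniformly on $[0,1]$, where
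\[
A_k(s)=\int\rho_k\big(\sigma_k(s)-y\big)\,\Gamma_y\big(\sigma'(s),\sigma'(s)\big)\,dy .
\]

The Lipschitz function $\sigma'$ is differentiable at almost every $s_0\in(0,1)$. Fix such an $s_0$, a number $\delta>0$ and a null set $N$, and put $K=K_{\delta,N}(\sigma(s_0),\sigma'(s_0))$. Let $u>0$ be small, let $k$ be large and let $s\in[s_0,s_0+u]$. By \eqref{eq:near} and \eqref{eq:fubini}, $A_k(s)$ is an average of vectors in $K$. Since $K$ is closed and convex, $A_k(s)\in K$, and for the same reason
\[
-\frac{\sigma'(s_0+u)-\sigma'(s_0)}{u}=\lim_{k\to\infty}\frac1u\int_{s_0}^{s_0+u}A_k(s)\,ds\in K .
\]
Letting $u\to0$ gives $-\sigma''(s_0)\in K$. As $\delta$ and $N$ were arbitrary, \eqref{eq:fil} holds at $s_0$.
\end{proof}

\section{Final arguments}\label{sec:fin}
It remains to localize and to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:char}]
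Call a parametrization $\sigma$ of an arc of $\gamma$ \emph{good} if it is a regular Filippov geodesic of class $\mathcal C^{1,1}$ and $g(\sigma',\sigma')$ is constant. This property is preserved by restrictions and by increasing affine changes of the parameter.

Let $s_*\in[a,b]$. Choose a chart in which $\gamma(s_*)=0$, $g_0=\eta$ and the first coordinate vector is future directed. Choose $R>0$ such that the closed ball $B$ of radius $5R$ around $0$ lies in the chart and such that, on $B$, the metric is Lipschitz and satisfies $\|g_x-\eta\|\leq\frac14$. Extend $g|_B$ to $\R^n$ by $x\mapsto g_{\pi(x)}$, where $\pi$ is the nearest point projection onto $B$. The extension satisfies the assumptions of Section \ref{sec:reg}.

Let $J$ be a compact interval which is a neighborhood of $s_*$ in $[a,b]$ and on which $\|\gamma\|\leq R$. By \eqref{eq:length}, a causal curve of the extended metric between the endpoints of $\gamma|_J$ has Euclidean length at most $4R$. It therefore stays in $B$ and is a causal curve in $M$ of the same length. Hence $\gamma|_J$ is maximal for the extended metric. The two metrics agree near $\gamma(J)$, so $\gamma|_J$ has a good parametrization by Propositions \ref{prop:reg} and \ref{prop:eq}.

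By compactness there is a partition $a=s_0<\dots<s_m=b$, with $m\geq2$, such that each arc $\gamma|_{[s_{i-1},s_{i+1}]}$ has a good parametrization. For $i=1,\dots,m$ choose a good parametrization $c_i$ of $\gamma|_{[s_{i-1},s_i]}$. In a chart, the one-sided unit tangents of a regular $\mathcal C^1$-curve are limits of directions of chords, so they do not depend on the parametrization. Since $\gamma|_{[s_{i-1},s_{i+1}]}$ has a regular $\mathcal C^1$-parametrization, the initial velocity of $c_{i+1}$ is thus a positive multiple of the final velocity of $c_i$. After changing the parameters of $c_2,\dots,c_m$ affinely, one after the other, these velocities are equal.

The concatenation $\sigma$ of the $c_i$ is then a regular $\mathcal C^1$-parametrization of $\gamma$. It is $\mathcal C^{1,1}$ on each of the finitely many pieces, hence $\mathcal C^{1,1}$, and it satisfies \eqref{eq:fil} almost everywhere. The function $g(\sigma',\sigma')$ is continuous and piecewise constant, hence constant.
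\end{proof}

\begin{rem}
Only the maximality of short subarcs was used. With a locally finite partition, the same proof gives a locally $\mathcal C^{1,1}$ geodesic parametrization of every locally maximal causal curve on an arbitrary interval.
\end{rem}

\end{document}
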